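\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathbf G}
\def\DD{\mathscr D}
\def\FF{\mathscr F}
\def\LL{\mathscr L}
\def\MM{\mathscr M}
\def\NN{\mathscr N}
\def\RR{\mathscr R}
\def\Re{\operatorname{Re}}
\def\sgn{\operatorname{sgn}}
\def\Frac{\operatorname{Frac}}

\begin{document}

\title[Ap\'ery limits of irreducible recurrences]
{Ap\'ery limits of irreducible recurrences and values of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Yang's determination of Ap\'ery limits at a cusp to modular curves of arbitrary genus. It follows that, for every modular form $f$ of weight $k+2\ge3$ with rational coefficients, $L(k+1,f)$ is the Ap\'ery limit of an irreducible recurrence with a modular parameterization, with exponential convergence. This covers the values of quadratic Dirichlet $L$-functions, as Zudilin expected. We then show that the Ap\'ery limits of irreducible recurrences are exactly the real quotients of values of $G$-functions. In particular, non-critical $L$-values of cusp forms are Ap\'ery limits too.
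\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof that $\zeta(3)$ is irrational rests on the recurrence
$$
 (n+1)^3u_{n+1}-(2n+1)(17n^2+17n+5)u_n+n^3u_{n-1}=0.
$$
The solution with $a_0=1$, $a_1=5$ is integral, the solution with $b_0=0$, $b_1=6$ has denominators of only exponential size, and $b_n/a_n$ tends to $\zeta(3)$ exponentially fast. Beukers \cite{Beukers} explained these facts by observing that $\sum a_nt^n$ is a modular form expanded in a modular function $t$, and that $\sum b_nt^n$ is its product with an Eichler integral. Moreover, the recurrence does not factor. This sets it apart from the recurrence satisfied by the partial sums of $\sum n^{-3}$.

Limits of this kind were studied systematically in \cite{ASZ}. We work in the following setting, after Zudilin \cite{Zudilin} and Koutschan and Zudilin \cite{KoZu}. A \emph{$G$-function} is a series $\sum u_nz^n$ with algebraic coefficients that satisfies a linear differential equation over $\overline\Q(z)$, and for which the conjugates of $u_n$ and the common denominator of $u_0,\dots,u_n$ grow at most exponentially. If the $u_n$ are rational, we call $\{u_n\}$ a \emph{$G$-sequence}. A real number is an \emph{Ap\'ery limit} if it equals $\lim b_n/a_n$ for two $G$-sequences that satisfy, for large $n$, the same \emph{irreducible} linear recurrence with coefficients in $\Z[n]$. Irreducibility is always meant over $\C(n)$. (In \cite{KoZu} only the bound on denominators is stated. Without a bound on the size it could always be met by multiplying both solutions by a hypergeometric term. We also allow proportional solutions, which give only rational limits.)

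Yang \cite{Yang} turned Beukers' argument into a general method for a group of genus zero with Hauptmodul $t$. The limit is then the value of the Eichler integral at the elliptic point or cusp that gives the nearest singularity. At a cusp, the error is in general only $O(1/\log n)$. Among the five limits that Yang evaluated are the values $L(2,f)$ for two cusp forms of weight $3$. Other modular cases are treated in \cite{Zagier,Shvets,Romik}. Au \cite{Au} constructs recurrences from modular forms on groups of any genus, with linear forms that in general involve several periods and quasi-periods at once.

Less is known about which numbers occur. Zudilin \cite[Section 5]{Zudilin} expects $L(m,\chi)$ to be an Ap\'ery limit for every quadratic character $\chi$ and every $m\ge2$. Koutschan and Zudilin \cite{KoZu} realize certain quotients of $L$-values of a few elliptic curves, and ask which real numbers are Ap\'ery limits. The closest general result is due to Fischler and Rivoal \cite{FR}. Let $\G$ be the ring of values at algebraic points of analytic continuations of $G$-functions. They prove that the limits of quotients of two $G$-sequences form the field $\Frac(\G)\cap\R$. Their sequences, however, are not required to satisfy an irreducible recurrence, and may be partial sums of series.

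The first purpose of this article is to carry Yang's treatment of cusps over to all levels. In Section \ref{section: modular} we determine the limit on modular curves of any genus, and decide exactly when the convergence is exponential (Theorem \ref{theorem: cusp}). We deduce the following in Theorem \ref{theorem: all forms}. For \emph{every} modular form $f$ of weight $k+2\ge3$ with rational coefficients there is a modular function $t$ such that the numbers $a_n$ defined by
$$
 \Big(\sum_{m\in\Z}q^{m^2}\Big)^{2k}=\sum_{n=0}^\infty a_nt^n
$$
are integers, their minimal recurrence is irreducible, and a rational solution $\{b_n\}$ of it satisfies
$$
 \left|\frac{b_n}{a_n}-L(k+1,f)\right|\ll\rho^n,\qquad \rho<1.
$$
The case of Eisenstein series confirms Zudilin's expectation.

The second purpose is to answer the question of Koutschan and Zudilin. In Sections \ref{section: semisimple} and \ref{section: general} we prove that
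$$
 \{\text{Ap\'ery limits}\}=\Frac(\G)\cap\R,
$$
and that each limit is attained with arbitrarily fast exponential convergence (Theorem \ref{theorem: all limits}). Thus the Ap\'ery limits form a field. In Section \ref{section: L values} we note that this field contains all real periods, and hence the values at all positive integers of the $L$-functions of cusp forms of weight at least $2$ with rational coefficients. Section \ref{section: approach} contains the tools common to both parts.

The recurrences we construct have large order, and the associated differential equations need not have maximally unipotent monodromy at the origin, as those of \cite{ASZ,Yang} do. We obtain no new irrationality results.

\section{Monodromy approach}\label{section: approach}

We use the theorem of Andr\'e, Chudnovsky and Katz in the following form (see \cite[Section 3]{Andre} and \cite{FR}). The minimal differential operator of a $G$-function with coefficients in a number field $K$ is Fuchsian. At every $\alpha\in K$ it has a basis of solutions
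\begin{equation}\label{equation: local}
 v^e\sum_{j=0}^m y_j(v)\log^jv,\qquad v=\alpha-z,\quad e\in\Q,
\end{equation}
where the $y_j$ are $G$-functions with coefficients in $K$. By a \emph{$G$-operator} we mean a least common left multiple of such minimal operators, the $G$-functions being centered at any algebraic point. It has the same properties.

Recurrences are elements of the ring $\RR=\C(\theta)[t,t^{-1}]$, where $\theta t=t(\theta+1)$. This ring acts on sequences, taken up to finitely many terms, by $(\theta u)_n=nu_n$ and $(tu)_n=u_{n-1}$. On generating functions $\theta$ is $t\,d/dt$. Left ideals of $\RR$ are principal. The \emph{order} of $L=\sum t^jP_j(\theta)$ is the difference between the largest and the smallest $j$ that occur. The leading coefficient of $L$ as $\theta\to\infty$ is a Laurent polynomial in $t$, and we call its nonzero roots the \emph{roots} of $L$. Their number is at most the order. Under multiplication in $\RR$ the orders add, and so do the multiplicities of roots.

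The next lemma is an elementary form of a formula of Loeser and Sabbah \cite{LS} for the rank of a Mellin transform.

\begin{Lemma}\label{lemma: order}
Let $F_1,\dots,F_r$ be power series satisfying Fuchsian equations, and let $W$ be the span of all their analytic continuations. For $s\in\C^\times$, continue $W$ along a path to $s$, and let $m_s$ be the codimension of the subspace of functions holomorphic at $s$. Then the minimal common recurrence $L$ of the coefficient sequences has order $\sum_sm_s$, and $s$ is a root of $L$ of multiplicity $m_s$.
\end{Lemma}

\begin{proof}
The differential operator with solution space $W$ is regular singular at $0$ and $\infty$. As an element of $\RR$, it therefore has as many roots as its order. The same then holds for its right factor $L$, and it remains to find the multiplicities.

Multiplying $L$ on the left by a power of $t$ and a polynomial in $\theta$, we obtain an element of $\C[t][\theta]$ that has the same roots and sends each $F_j$ to a polynomial. After a further factor $\theta(\theta-1)\cdots(\theta-N)$ it annihilates $W$. By Perron's theorem \cite{Malgrange}, at a zero of multiplicity $\mu$ of the leading coefficient, the holomorphic solutions have codimension at most $\mu$. So the multiplicity of $s$ is at least $m_s$.

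Conversely, put $m=m_s$. Adjoin powers $(t-s)^j$, $j\ge0$, to $W$ until the functions holomorphic at $s$ have orders of vanishing exactly $0,\dots,h-1$ for some $h$. The enlarged space is the solution space of a Fuchsian operator
$$
 (d/dt)^{h+m}+\sum_{j<h+m}r_j(t)(d/dt)^j.
$$
By Fuchs' criterion, $r_j$ has a pole of order at most $m$ at $s$ when $j\ge h$. Substituting a basis of the holomorphic solutions gives a linear system for $r_0,\dots,r_{h-1}$. Its determinant is a Wronskian that does not vanish at $s$, so these $r_j$ also have poles of order at most $m$. Clearing denominators, we get a left multiple of $L$ in which $s$ has multiplicity at most $m$.
\end{proof}

\begin{Lemma}\label{lemma: irreducible}
Let $A$ and $B$ be power series satisfying Fuchsian equations, with $A$ not a polynomial. Assume that the monodromy acts irreducibly on the span $V$ of the continuations of $A$, and that all continuations of $B$ lie in $B+V$. Assume also that, for every $s\in\C^\times$,
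\begin{enumerate}
\item each element of $V$ fixed by the local monodromy $T_s$ is holomorphic at $s$;
\item some element of $B+V$ is holomorphic at $s$.
\end{enumerate}
Then the minimal recurrence of the coefficients of $A$ is irreducible, and the coefficients of $B$ satisfy it.
\end{Lemma}

\begin{proof}
For both $V$ and $V+\C B$, the number $m_s$ is the rank of $T_s-1$ on $V$. By Lemma \ref{lemma: order}, the minimal common recurrence $L$ is therefore also the minimal recurrence for $A$ alone.

Suppose that $L=L_1L_2$ with both orders positive. We may assume $L_2\in\C[t][\theta]$. Then $L_2A\neq0$, so $L_2$ maps $V$ isomorphically onto the span of the continuations of $L_2A$. The numbers $m_s$ for this span are at least the ranks of $T_s-1$. Hence every recurrence for the coefficients of $L_2A$ has order at least that of $L$. But $L_1$ is such a recurrence, a contradiction.
\end{proof}

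Call a solution of a Fuchsian equation \emph{semisimple} if the monodromy acts semisimply on the span of its continuations. In characteristic zero, semisimplicity of representations is preserved by tensor products (Chevalley), and by restriction and induction for subgroups of finite index. Hence sums, products, derivatives, complex conjugates and algebraic substitutions of semisimple functions are semisimple. For the standard facts on holonomic modules used below, see \cite{HTT}.

\begin{Lemma}\label{lemma: localization}
Let $\DD$ be the ring of differential operators on an affine space or a torus, let $h\ne0$ be a regular function, and let $\NN$ be a semisimple holonomic $\DD[1/h]$-module. For $\nu\in\NN$ and all large $N$, the $\DD$-module generated by $h^N\nu$ is semisimple.
\end{Lemma}

\begin{proof}
We may assume that $\NN$ is simple. It is holonomic over $\DD$, so it contains a simple $\DD$-submodule $\NN_0$. The union of the $h^{-N}\NN_0$ is a nonzero $\DD[1/h]$-submodule, hence all of $\NN$.
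\end{proof}

Let $F(t)$ be a semisimple power series, and let $h$ be a polynomial vanishing at the finite singularities of its minimal operator. By the Riemann--Hilbert correspondence, the lemma applies to the module generated by $F$. So $h^NF$ generates a semisimple $\C[t^{\pm1}][\theta]$-module for large $N$. A localization of a simple module is simple or zero. Therefore the coefficient sequence of $h^NF$ generates a semisimple $\RR$-module.

\section{Modular cases}\label{section: modular}

Let $\Gamma=\Gamma_1(N)$ with $N\ge5$, so that there are no elliptic points and no irregular cusps. Let $X$ be the compact modular curve, and let $\Q(X)$ be the field of modular functions with rational coefficients in $q=e^{2\pi i\tau}$. It defines a model of $X$ over $\Q$ on which the cusp $\infty$ is rational and complex conjugation is $\tau\mapsto-\overline\tau$. The imaginary axis maps onto an embedded arc $\gamma\subset X(\R)$ joining the cusps $\infty$ and $0$.

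Fix $k\ge1$ and two nonzero holomorphic modular forms on $\Gamma$. The form $A$ has weight $k$ and integer coefficients, and does not vanish at the cusp $0$. The form $f=\sum c_nq^n$ has weight $k+2$ and rational coefficients, and vanishes at $\infty$ and $0$. Let $S$ be the set of cusps at which $f$ does not vanish. This set is Galois stable.

We call $t\in\Q(X)$ \emph{admissible} if
\begin{enumerate}
\item $t$ vanishes at $\infty$, has a pole at each point of $S$, and $q\in\Z[[t]]$;
\item $t$ is unramified over a disc $\Delta=\{|t|<r\}$;
\item $t^{-1}(\Delta)$ contains $\gamma$, and contains no cusps other than $\infty$ and $0$.
\end{enumerate}
Such a function takes the place of the Hauptmodul in \cite{Yang}.

\begin{Lemma}\label{lemma: admissible}
Admissible functions exist.
\end{Lemma}

\begin{proof}
We first need Runge's theorem over $\Q$. Let $K\subset X$ be compact and stable under conjugation, with nonempty connected complement. We claim that a function holomorphic near $K$ and commuting with conjugation is a uniform limit on $K$ of elements of $\Q(X)$, whose poles lie in a fixed finite set $Z$ disjoint from $K$.

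Put $O=X\setminus(K\cup\{\infty\})$. The classes of the divisors $D-m\infty$, with $D$ effective of degree $m$ and supported in $O$, contain a nonempty open subset of the Jacobian once $m$ is at least the genus. The Jacobian is compact and connected, so they fill it for large $m$. Hence some nonconstant function has its only pole at $\infty$ and all its zeros in $O$. Multiply it by its conjugate, and perturb the product slightly within its real Riemann--Roch space. This gives such a function in $\Q(X)$, and its zero set $Z$ is Galois stable. By Runge's theorem on $X$, we can approximate on $K$ by functions with poles in $Z$. These are complex linear combinations of elements of $\Q(X)$ with poles in $Z$. Averaging with the conjugate and approximating the coefficients by rationals proves the claim.

Now take a disc around $\gamma$ that is stable under conjugation and contains no further cusps. Normalize its Riemann map to vanish at $\infty$ and to be real on $\gamma$. Approximate this map on a slightly smaller closed disc by $t_0\in\Q(X)$, and subtract the rational number $t_0(\infty)$. Then perturb $t_0$ generically in the Riemann--Roch space of $m(Z+S)-\infty$, with $m$ large. We may thus assume that $t_0$ has simple zeros, has poles at all points of $S$, and vanishes at no cusp except $\infty$. Moreover, $t_0$ maps a domain $U\supset\gamma$ with no further cusps conformally onto a disc $|z|<r_3$. Choose
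$$
 \max_\gamma|t_0|<r<r_1<r_2<r_3,
$$
and put
$$
 K_1=\{x\in U:|t_0|\le r_1\},\qquad K_2=X\setminus\{x\in U:|t_0|<r_2\}.
$$
The complement of $K_1\cup K_2$ is an annulus. By the claim, there is $g\in\Q(X)$ with $|g|<1/2$ on $K_1$ and $2<|g|<\infty$ on $K_2$. After multiplying $g$ by a rational number close to $1$, we may assume that it has no critical value of modulus $1$. Set
$$
 t=t_0(1+g^m),
$$
with $m$ large. Then $t\to t_0$ near $K_1$, and $|t|\ge(2^m-1)|t_0|$ on $K_2$. This gives (3) and the poles at $S$, and shows that $t$ has no critical point in $K_1$.

Suppose that $x\notin K_1$ is a critical point with $|t(x)|<r$. If $x\in K_2$, then $t_0(x)=O(2^{-m})$, so $x$ is close to a simple zero of $t_0$. Thus $t_0$ is a local coordinate at $x$ whether $x$ lies in $K_2$ or in the annulus, and at $x$ we have
\begin{equation}\label{equation: critical}
 1+g^{-m}=-m\,\frac{t_0}{g}\,\frac{dg}{dt_0}.
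\end{equation}
For $x\in K_2$, the left side tends to $1$ and the right side to $0$ as $m\to\infty$. For $x$ in the annulus, we have $|1+g^m|<r/r_1<1$. Then the left side is bounded and $|g(x)|\to1$, so the right side tends to infinity. Both cases are impossible for large $m$, and (2) follows.

Finally, $1/j$ is an algebraic element of $t\Q[[t]]$, where $j$ is the modular invariant. By Eisenstein's theorem, it lies in $t\Z[[t]]$ after we divide $t$ by a suitable integer. Since $q\in\Z[[1/j]]$, this completes the proof.
\end{proof}

\begin{Theorem}\label{theorem: cusp}
Let $t$ be admissible, and write $A=\sum a_nt^n$. Then $\{a_n\}$ is a $G$-sequence of integers whose minimal recurrence is irreducible. This recurrence is satisfied by a $G$-sequence $\{b_n\}$ with $b_n/a_n\to L(k+1,f)$. If $L(m,f)=0$ for $2\le m\le k$, then
$$
 \left|\frac{b_n}{a_n}-L(k+1,f)\right|\ll\rho^n
$$
for some $\rho<1$. Otherwise, if $m$ is the largest integer in this range with $L(m,f)\ne0$, then
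$$
 \left|\frac{b_n}{a_n}-L(k+1,f)\right|\asymp\frac1{(\log n)^{k+1-m}}.
$$
\end{Theorem}

\begin{proof}
Put $\LL y=f^{-1}(q\,d/dq)^{k+1}(y/A)$. By Bol's identity $\LL$ commutes with $\Gamma$. As a polynomial in $d/dt$, it therefore has coefficients in $\Q(X)$. The solutions of $\LL y=0$ are the functions $p(\tau)A$ with $\deg p\le k$. For a cusp $c\notin S$, put
$$
 E_c(\tau)=\frac{(2\pi i)^{k+1}}{k!}\int_c^\tau f(z)(\tau-z)^k\,dz.
$$
Then $\LL(AE_c)=1$, as in \cite[Lemma 1]{Yang}, and $E_\infty=\sum c_nn^{-k-1}q^n$. Moving $c$ to $\infty$ shows that $AE_c$ is a holomorphic function on $X$ near $c$. Hence $\LL y=1$ has a holomorphic solution at every point of $X\setminus S$.

We now construct $B=\sum b_nt^n$. Put $B_\infty=AE_\infty$. Since $q\in\Z[[t]]$ and the $c_n$ have bounded denominators, $A$ and $B_\infty$ are $G$-functions of $t$. Any other zero $P$ of $t$ is simple and is not a cusp, so all solutions of $\LL y=1$ are holomorphic at $P$. The equations for their Taylor coefficients are linear over the residue field $\Q(P)$. We can therefore choose solutions $B_P\in\Q(P)[[t]]$, and we make conjugate choices at conjugate points. Each $B_P$ is a linear combination of continuations of $A$ and $B_\infty$. It thus satisfies a $G$-operator and is a $G$-function. Set
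$$
 B=\sum_{t(P)=0}B_P\in\Q[[t]].
$$

Next we check the hypotheses of Lemma \ref{lemma: irreducible}. The set $t^{-1}(\Delta)$ is a disjoint union of discs $U_P$, one for each zero $P$. The disc $U_\infty$ contains $\gamma$, and $t(\gamma)$ is a real segment from $0$ to some $t_1$. The other discs contain no cusps. Over a base point in $\Delta\setminus\{0,t_1\}$, let $V_P$ be the space of solutions of $\LL y=0$ on the sheet $U_P$.

The monodromy permutes the summands of $\bigoplus V_P$ transitively. The stabilizer of $V_\infty$ acts on it irreducibly, through the $k$th symmetric power representation of $\Gamma$. The operator $T_{t_1}-1$ is nonzero on $V_\infty$ and zero on the other summands. Any nonzero invariant subspace therefore contains a vector not fixed by $T_{t_1}$. So it meets $V_\infty$ nontrivially, and it is the whole space. Thus $\bigoplus V_P$ is irreducible, and it maps isomorphically onto the span $V$ of the continuations of $A$.

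A continuation of $B$ is a sum of solutions of $\LL y=1$, one on each sheet, so it lies in $B+V$. Elements of $V$ grow at most like a power of a logarithm, which gives hypothesis (1). For $s\in\C^\times$, no point above $s$ lies in $S$. Choose a holomorphic solution of $\LL y=1$ at each of these points, and sum over all sheets. The sum is bounded and single-valued near $s$, which gives hypothesis (2).

It remains to find the asymptotics, which also show that $A$ is not a polynomial in $t$. The series $A$ and $B$ are holomorphic on $\Delta$ cut from $t_1$ outwards, and $B_P$ is holomorphic on all of $\Delta$ for $P\ne\infty$. Along $\gamma$, the Mellin integral for $L(s,f)$ gives
\begin{equation}\label{equation: period}
 B_\infty-L(k+1,f)A=AE_0+\sum_{m=1}^kL(m,f)\frac{(2\pi i\tau)^{k+1-m}}{(k+1-m)!}A.
\end{equation}
At $t_1$ the functions $AE_0$ and $\tau^kA$ are holomorphic, and the second does not vanish. Also, $-2\pi i/(N\tau)$ differs from $\ell=\log(1-t/t_1)$ by a holomorphic function. So $A$ and $\tau^{k+1-m}A$ are polynomials in $\ell$ of degrees $k$ and $m-1$. Their coefficients are holomorphic, and the leading ones do not vanish at $t_1$.

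By singularity analysis \cite[Chapter VI]{FS}, a singularity of this kind of degree $d\ge1$ gives Taylor coefficients asymptotic to $c\,t_1^{-n}n^{-1}(\log n)^{d-1}$ with $c\ne0$. This gives the size of $a_n$, and the second estimate. If $L(m,f)=0$ for $2\le m\le k$, then \eqref{equation: period} shows that $B-L(k+1,f)A$ is holomorphic on $\Delta$. The first estimate follows, with any $\rho>|t_1|/r$.
\end{proof}

The unwanted critical values can always be removed by raising the level. Beukers \cite{Beukers} used this device for Eisenstein series.

\begin{Theorem}\label{theorem: all forms}
Let $f=\sum_{n\ge0}c_nq^n$ be any nonzero holomorphic modular form of weight $k+2\ge3$ on some $\Gamma_1(N_0)$, with $c_n\in\Q$ for $n\ge1$. Then $L(k+1,f)$ is an Ap\'ery limit $\lim b_n/a_n$ with exponential convergence, where $a_n\in\Z$ and
$$
 \sum_{n=0}^\infty a_nt^n=\Big(\sum_{m\in\Z}q^{m^2}\Big)^{2k}
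$$
for a modular function $t$ on $\Gamma_1(2^{k+2}N_0)$.
\end{Theorem}

\begin{proof}
Let $p(x)=\sum p_jx^j\in\Q[x]$ be the polynomial of degree $k+2$ with $p(2^{-k-1})=1$ and $p(2^{-m})=0$ for $m=0,1,\dots,k$ and $m=k+2$. The form $f^\ast(\tau)=\sum p_jf(2^j\tau)$ satisfies
$$
 L(s,f^\ast)=p(2^{-s})L(s,f).
$$
It vanishes at $\infty$ because $p(1)=0$. It vanishes at $0$ because $L(s,f^\ast)$ has no pole at $s=k+2$. The form $A=(\sum q^{m^2})^{2k}$ has weight $k$ on $\Gamma_1(4)$ and does not vanish at $0$. Apply Lemma \ref{lemma: admissible} and Theorem \ref{theorem: cusp} to $A$ and $f^\ast$.
\end{proof}

\noindent{\bf Example.} For the cusp form $f(\tau)=\eta(\tau)^4\eta(5\tau)^4$ of weight $4$, only $L(2,f)$ has to be removed. Theorem \ref{theorem: cusp}, applied to $2f(\tau)-8f(2\tau)$ and $(\sum q^{m^2})^4$ on $\Gamma_1(20)$, gives $L(3,f)$ with exponential convergence.

\section{Semisimple cases}\label{section: semisimple}

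Fix $R\ge2$ in this section and the next. Let $\FF$ be the ring of semisimple $G$-functions $F\in\Q[[z]]$ all of whose continuations are holomorphic at every point of $0<|z|<R$. Let $\F\subset\R$ be the field of fractions of $\{F(1):F\in\FF\}$, and put $\K=\F(i)$. We show here that $\F$ consists of Ap\'ery limits. In the next section we show that $\K$ contains $\G$.

We need some standard facts about $\RR$-modules $M$ of finite dimension over $\C(\theta)$; see \cite{PS}. They form a neutral Tannakian category over $\C$, so tensor products of semisimple modules are semisimple. Suppose that $M\otimes\C((1/\theta))$ has a $\C[[1/\theta]]$-lattice stable under $t^{\pm1}$. The eigenvalues of $t$ on the lattice modulo $1/\theta$ do not depend on the lattice, and we call them the \emph{roots} of $M$. Such lattices pass to subquotients and tensor products. The roots of $M$ are those of a submodule together with those of the quotient, and the roots of a tensor product are the pairwise products.

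For $L$ as in Lemma \ref{lemma: order}, the companion matrix shows that $\RR/\RR L$ has the same roots as $L$. A sequence that generates a module whose roots all have modulus greater than $\rho$ is $O(\rho^{-n})$.

\begin{Lemma}\label{lemma: F}
Every $\xi\in\F$ is an Ap\'ery limit, with $b_n/a_n-\xi=O(R^{-n})$.
\end{Lemma}

\begin{proof}
Let $F\in\FF$ with $F(1)\ne0$. Let $V$ be the span of its continuations, viewed as functions on $(0,1]$, and put $r=\dim V$. We may assume that no nonzero $y\in V$ satisfies $y(z)=y(1-z)$. Indeed, replace $F$ by $z^NF$ with $N$ large. Then all $y\in V$ vanish to high order at $0$, while their orders at $1$ are unchanged.

Choose a basis $y_1,\dots,y_r$ of $V$ with rational Taylor coefficients at $1$, such that $y_1(1)=1$ and $y_j(1)=0$ for $j>1$. Then $F=\sum\xi_jy_j$ with $\xi_1=F(1)$. Let $x_\pm=(1\pm\sqrt{1-t})/2$ be the solutions of $4x(1-x)=t$, and put
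$$
 A_j(t)=h(t)y_j(x_+),\qquad B(t)=-h(t)F(x_-).
$$
These are semisimple $G$-functions in $\Q[[t]]$. By Lemma \ref{lemma: localization}, we can choose the nonzero polynomial $h\in\Q[t]$ so that their coefficient sequences generate semisimple $\RR$-modules. If $L$ is their minimal common recurrence, then $M=\RR/\RR L$ embeds in the direct sum of these modules and is semisimple.

If $0<|t|<4R$, then $0<|x_\pm|<R$. Hence
\begin{equation}\label{equation: relation}
 B-\sum_j\xi_jA_j=-h(t)\big(F(x_+)+F(x_-)\big)
\end{equation}
is holomorphic in $|t|<4R$. All continuations of $A_j$ and $B$ have the form $h\cdot(y(x_+)+\tilde y(x_-))$ with $y,\tilde y\in V$. So $m_s=0$ for $0<|s|<4R$, $s\ne1$. At $t=1$ the function $y(x_+)+y(x_-)$ is holomorphic, whereas $y(x_+)$ is single-valued only for $y=0$. So $m_1=r$. By Lemma \ref{lemma: order}, the module $\bigwedge^rM$ has $1$ as a simple root, and its other roots have modulus at least $4R$.

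Write $A_j=\sum a_{j,n}t^n$, and form the Casoratian
$$
 \alpha_n=\det(a_{j,n-i})_{0\le i<r,\ 1\le j\le r}.
$$
Let $\beta_n$ be the same determinant with $B$ in place of $A_1$. Both are $G$-sequences. They are the images of $1\wedge t\wedge\dots\wedge t^{r-1}$ under two homomorphisms from $\bigwedge^rM$ to sequences.

By singularity analysis, $n^{1/2}a_{j,n}$ has an asymptotic expansion in $\C[[1/n]]$. No nontrivial combination of the $A_j$ is holomorphic at $1$, so these expansions are linearly independent over $\C$. The field $\C((1/n))$ has no nonconstant element fixed by the shift, so their Casoratian is nonzero. Together with \eqref{equation: relation}, this gives
$$
 \alpha_n\sim cn^{\kappa},\quad c\ne0,\qquad \beta_n-F(1)\alpha_n=O((3R)^{-n}).
$$

The case $\xi=0$ is trivial, so let $\xi=F(1)/F^\ast(1)$. Define $M^\ast$, $r^\ast$, $\alpha_n^\ast$, $\beta_n^\ast$ from $F^\ast$ in the same way. The pair of sequences
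$$
 u=(\alpha_n\beta_n^\ast,\ \beta_n\alpha_n^\ast)
$$
generates a subquotient $M_0$ of $\bigwedge^rM\otimes\bigwedge^{r^\ast}M^\ast$. So $M_0$ is semisimple, it has the root $1$ at most once, and its other roots have modulus at least $4R$. The root $1$ does occur, since $u$ is not exponentially small. Thus $M_0=M_1\oplus M_2$, where $M_1$ is the unique simple submodule with the root $1$ and $M_2$ is the sum of all other simple submodules.

The component of $u$ in $M_1$ is $Qu$ for a unique operator
$$
 Q=\sum_{0\le j<\dim M_0}Q_j(\theta)t^j.
$$
The annihilator of $u$ is defined over $\Q$, and the decomposition is invariant under all automorphisms of $\C$. Hence $Q_j\in\Q(\theta)$. Let $p\in\Z[\theta]$ be a common denominator of the $Q_j$, and put $(a_n,b_n)=p(\theta)Qu$. These are $G$-sequences. Their minimal common recurrence is irreducible, since the pair generates $M_1$. Finally, $u-Qu\in M_2$ is $O((3R)^{-n})$, and therefore $b_n/a_n-\xi=O(R^{-n})$.
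\end{proof}

\begin{Lemma}\label{lemma: limit}
The field $\K$ contains $\pi$, and has the following properties.
\begin{enumerate}
\item For a $G$-operator over $\Q(i)$ with semisimple monodromy, continuation between ordinary points of $\Q(i)$ preserves the property that a solution has Taylor coefficients in $\K$.
\item If a semisimple $G$-function $F\in\Q(i)[[z]]$ continues holomorphically along $[0,1)$ and has a finite limit at $1$, then this limit lies in $\K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F\in\Q(i)[[z]]$ be a semisimple $G$-function. Let $\beta\in\Q(i)$ be so small that the minimal operator of $F$ has no singularity in $0<|z|<R|\beta|$. The series formed by the real and the imaginary parts of the coefficients of $F(\beta z)$ lie in $\FF$, and the same holds for the derivatives of $F$. So the Taylor coefficients of $F$ at $\beta$ lie in $\K$. Dividing a path into short steps, as in \cite{FR}, we obtain (1).

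Let $H(v)={}_2F_1(\frac12,\frac12;1;16v)$. Its equation is irreducible, and a second solution is
$$
 H^\ast(v)=-\pi H(\tfrac1{16}-v)=H(v)\log v+H_1(v),
$$
where $H_1\in v\Q[[v]]$ is a $G$-function. The Wronskian of $H(v)$ and $H(\frac1{16}-v)$ is $-1/(\pi v(1-16v))$. By what we have just proved, $\pi\in\K$, and $H$ and $H^\ast$ have Taylor coefficients in $\K$ at all small rational $v>0$.

For (2), put $v=1-z>0$. Let $y$ be a solution of the minimal operator of $F$ of the form \eqref{equation: local}, with coefficients in $\Q(i)$. Formal differentiation $\delta$ with respect to $\log v$ sends $y$ to another such solution, of lower degree in $\log v$. By Taylor's formula,
$$
 v^{-e}\sum_{j=0}^m\frac{H^{m-j}(-H^\ast)^j}{j!}\,\delta^jy=\sum_{j=0}^my_jH^{m-j}(-H_1)^j.
$$
The left side is semisimple, and the right side is a $G$-function over $\Q(i)$. Choose a small rational $v_0>0$ such that $v_0^e\in\Q$ for all exponents $e$. By induction on $m$, the Taylor coefficients of $y$ at $v_0$ lie in $\K$. By (1), so do those of $F$. Hence $F$ is a $\K$-linear combination of the basis \eqref{equation: local}. Its limit is the coefficient of $v^0\log^0v$, which lies in $\K$.
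\end{proof}

\section{General cases}\label{section: general}

Solutions of an arbitrary $G$-operator are built from iterated integrals of semisimple functions. We shall express these integrals as limits of semisimple functions, by smoothing the boundary of the domain of integration. A similar deformation is used in \cite{LMS} to compute volumes. The use of a Fourier transform to control the monodromy of a large family of integrals goes back to Brylinski and Katz; see \cite{Katz}.

We write $\oint$ for the mean value over the torus $|x_1|=\dots=|x_d|=1$, and $\DD$ for the ring of differential operators on $T=(\C^\times)^d$.

\begin{Lemma}\label{lemma: Fourier}
Let $\MM$ be a semisimple regular holonomic $\DD$-module of functions holomorphic near the torus, and let $w\in\MM$. Let $p_0=1,p_1,\dots,p_s$ be Laurent polynomials that include all $x_j^{\pm1}$. For $a\in\C^{s+1}$, put $P_a=\sum a_mp_m$. On the convex open set of those $a$ for which $\Re P_a>0$ on the torus, define
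$$
 \Phi(a)=\oint wP_a^{-1/2}.
$$
Then, for large $N$, the function $(\partial/\partial a_0)^N\Phi$ generates a semisimple regular holonomic module over the Weyl algebra in $a$.
\end{Lemma}

\begin{proof}
The module generated by $\Phi$ is a subquotient of the direct image of $\MM[a,1/P_a]P_a^{-1/2}$ under the projection to $\C^{s+1}$. So it is regular holonomic \cite[Chapter 6]{HTT}.

Let $\NN$ be the quotient of
$$
 \MM[\lambda^{\pm1},a]\,\lambda^{1/2}e^{-\lambda P_a}
$$
by the images of $\lambda\,\partial/\partial\lambda$ and of all $x_j\,\partial/\partial x_j$. Identify the Weyl algebra in $a$ with the Weyl algebra in $y_0,\dots,y_s$ by setting $y_m=-\partial/\partial a_m$ and $\partial/\partial y_m=a_m$. Then $\NN$ is, by definition, the direct image of the semisimple module $\MM[\lambda^{\pm1}]\lambda^{1/2}$ under
$$
 T\times\C^\times\longrightarrow\{y_0\ne0\},\qquad (x,\lambda)\longmapsto(\lambda p_0(x),\dots,\lambda p_s(x)).
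$$
By the choice of the $p_m$, this map is a closed embedding. By Kashiwara's equivalence \cite[Section 1.6]{HTT}, $\NN$ is semisimple and holonomic on $\{y_0\neq0\}$. Let $\nu$ be the class of $w\lambda^{1/2}e^{-\lambda P_a}$. By Lemma \ref{lemma: localization}, $y_0^N\nu$ generates a semisimple module over the Weyl algebra for large $N$.

Now consider the $\C[a]$-linear map
$$
 w'\lambda^{j+1/2}e^{-\lambda P_a}\longmapsto\Gamma(j+\tfrac12)\oint w'P_a^{-j-1/2}\qquad(w'\in\MM,\ j\in\Z).
$$
By the functional equation of $\Gamma$, it commutes with $\partial/\partial a_m$ and kills the image of $\lambda\,\partial/\partial\lambda$. By integration by parts, it kills the images of the $x_j\,\partial/\partial x_j$. So it defines a homomorphism on $\NN$. It sends $y_0^N\nu$ to $\pm\sqrt\pi\,(\partial/\partial a_0)^N\Phi$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{lemma: iterated}
Let $w_1,\dots,w_d\in\Q(i)[[z]]$ be semisimple $G$-functions with radii of convergence greater than $1$. Then
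$$
 \int_{0<\phi_1<\dots<\phi_d<\pi}w_1(e^{i\phi_1})\cdots w_d(e^{i\phi_d})\,d\phi_1\cdots d\phi_d\in\K.
$$
\end{Lemma}

\begin{proof}
Put $x_j=e^{i\phi_j}$ and $w=\prod w_j(x_j)$. Almost everywhere on the torus, the indicator function of the domain is the product of the factors $(1+\sgn g)/2$, where $g$ runs over the functions $\sin\phi_j$ and $\cos\phi_j-\cos\phi_{j+1}$. Since $\pi\in\K$, it suffices to prove that
\begin{equation}\label{equation: sign}
 \oint w\sgn g\in\K
\end{equation}
for every nonzero Laurent polynomial $g$ over $\Q(i)$ that is real on the torus.

By Lemma \ref{lemma: localization}, there are nonzero $h_j\in\Q(i)[z]$ such that each $h_jw_j$ generates a semisimple regular holonomic module on $\C^\times$. The external product $\MM$ of these modules is again semisimple and regular holonomic. Multiplying $g$ by $\prod h_j(x_j)\overline h_j(1/x_j)$ does not change \eqref{equation: sign}. We may therefore assume that $gw\in\MM$.

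Apply Lemma \ref{lemma: Fourier} to $gw$, with $p_1=g^2$ and $p_2=g^4$. Differentiating $N$ times in $a_0$ and $N$ times in $a_2$, we find that
$$
 \Psi(a)=\oint w\,g^{4N+1}P_a^{-2N-1/2}
$$
generates a semisimple regular holonomic module. So the continuations of $\Psi$ span a semisimple local system outside a hypersurface $\Sigma\subset\C^{s+1}$.

For $c\in\C^{s+1}$, define a curve $z\mapsto a(z,c)$ by
$$
 a(z,c)=(1-z,z,0,\dots,0)+z(1-z)c.
$$
We claim that, for general $c$, the local system remains semisimple on this curve. Let $Y$ be the set of $(z,c)$ with $z\ne0,1$ and $a(z,c)\notin\Sigma$. The map $(z,c)\mapsto(z,a(z,c))$ identifies $Y$ with $(\C\setminus\{0,1\})\times(\C^{s+1}\setminus\Sigma)$. So the pullback to $Y$ is semisimple, and so is its restriction to any dense Zariski open subset. Over a dense Zariski open set of values of $c$, the projection $(z,c)\mapsto c$ is a locally trivial fibration \cite{Verdier}. The fundamental group of a fiber has normal image in that of the total space, and the claim follows from Clifford's theorem.

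Fix such a general $c\in\Q(i)^{s+1}$ with $|P_c|\le1/2$ on the torus, and put
$$
 F(z)=\Psi(a(z,c))=\oint\frac{w\,g^{4N+1}}{\big(1-z+zg^2+z(1-z)P_c\big)^{2N+1/2}}.
$$
This function satisfies a linear differential equation over $\C(z)$. Its $n$th Taylor coefficient is the constant term of $w$ times a Laurent polynomial over $\Q(i)$. That polynomial has degree $O(n)$ and exponentially bounded coefficients, with denominators dividing $C^{n+1}$ for a fixed integer $C$. Hence $F$ is a $G$-function over $\Q(i)$. By the claim, it is semisimple.

For $0\le z<1$, the real part of the expression in parentheses is at least $(1-z)/2+zg^2$. So $F$ is holomorphic along $[0,1)$, and the integrand is bounded by $|w|z^{-2N-1/2}$. As $z\to1$, the integrand tends to $w\sgn g$ almost everywhere. Now \eqref{equation: sign} follows from dominated convergence and Lemma \ref{lemma: limit}(2).
\end{proof}

\begin{Lemma}\label{lemma: continuation}
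For every $G$-operator over $\Q(i)$ there is a finite set $Z\subset\C$ with the following property. Continuation along paths in $\C\setminus Z$ between points of $\Q(i)$ preserves the property that a solution has Taylor coefficients in $\K$.
\end{Lemma}

\begin{proof}
A composition series over $\Q(i)(z)$ transforms the equation into a system $Y'=(C_0+C_1)Y$. Here $C_0$ is block diagonal with blocks irreducible over $\Q(i)(z)$, and $C_1$ is strictly block upper triangular. Each diagonal block is semisimple over $\C(z)$, because its socle is defined over $\Q(i)(z)$. Being Fuchsian, it has semisimple monodromy. Let $Z$ contain the singularities of the equation and of the system, and those of the transformation and its inverse.

It suffices to treat a short step. After an affine change of variable, the step goes from $1$ to $-1$ along the upper unit semicircle, and $Z$ does not meet $|z|\le2$. Let $Y$ be the fundamental matrix with $Y(0)=I$, and let $Y_0$ be its block diagonal part. The entries of $Y_0$ are semisimple $G$-functions over $\Q(i)$. So are those of $Y_0^{-1}$, since $\det Y_0$ is algebraic. By Lemma \ref{lemma: limit}(2), the entries of $Y_0(\pm1)$ lie in $\K$.

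Write $Y=Y_0Y_1$. Then $Y_1'=(Y_0^{-1}C_1Y_0)Y_1$, and the coefficient matrix is strictly block upper triangular. So the entries of $Y_1(-1)Y_1(1)^{-1}$ are finite sums of iterated integrals of semisimple $G$-functions along the semicircle. They lie in $\K$ by Lemma \ref{lemma: iterated}.
\end{proof}

\begin{Theorem}\label{theorem: all limits}
A real number $\xi$ is an Ap\'ery limit if and only if $\xi\in\Frac(\G)$. In that case, for every $R\ge2$, there are $G$-sequences $\{a_n\}$ and $\{b_n\}$ satisfying the same irreducible recurrence such that
$$
 \left|\frac{b_n}{a_n}-\xi\right|\ll R^{-n}.
$$
\end{Theorem}

\begin{proof}
The necessity is the theorem of Fischler and Rivoal quoted in the introduction. They also prove \cite{FR} that the real and imaginary parts of any element of $\G$ have the form $F(1)$, where $F=\sum f_nz^n\in\Q[[z]]$ is a $G$-function with radius of convergence greater than $1$. Since $\K\cap\R=\F$, Lemma \ref{lemma: F} reduces the theorem to the assertion that $F(1)\in\K$.

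Let $L$ be the minimal operator of $F$, and let $J$ be the set of its integer exponents at $0$. Let $\omega$ run over $1/(z-1)$ and the $z^{-n-1}$ with $n\in J$. The primitives of the functions $\omega y$ with $Ly=0$ are the solutions of a $G$-operator. Choose a small rational $\alpha>0$ outside the sets $Z$ that Lemma \ref{lemma: continuation} attaches to $L$ and to these finitely many operators. Let $y_1,\dots,y_r$ be a basis of solutions of $L$ with rational Taylor coefficients at $\alpha$. For any loop based at $\alpha$ and avoiding these sets, the monodromy matrix of the basis has entries in $\K$, and the integrals of $\omega y_j$ along the loop lie in $\K$.

Write $F=\sum\xi_jy_j$. Then $F$ is the only solution $y$ that is invariant along a small loop $\sigma$ around $0$ and satisfies
$$
 \int_\sigma y(z)z^{-n-1}\,dz=2\pi if_n\qquad(n\in J),
$$
where $f_n=0$ for $n<0$. Indeed, the order of a nonzero Laurent series solution belongs to $J$. These conditions form a linear system over $\K$ with a unique solution, so $\xi_j\in\K$.

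Finally, take a loop based at $\alpha$ that stays in the disc of convergence and winds once around $1$. Integrating along it gives
$$
 F(1)=\frac1{2\pi i}\sum_j\xi_j\int\frac{y_j(z)}{z-1}\,dz\in\K.
$$
This completes the proof.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{theorem: all limits} does not contain Theorem \ref{theorem: all forms}, since its sequence $\{a_n\}$ need be neither integral nor modular. It does apply to the limit of any quotient of $G$-sequences, however slow the convergence. In particular, it applies to the limits that Yang obtains at elliptic points.

\section{Special values of $L$-functions}\label{section: L values}

We first apply Theorem \ref{theorem: all forms} to Eisenstein series. When $\varphi$ is a quadratic character, the next corollary is the statement expected in \cite{Zudilin}.

\begin{Corollary}
Let $\varphi:\Z\to\Q$ be periodic, and let $m\ge2$. Then $\sum_{n\ge1}\varphi(n)n^{-m}$ is an Ap\'ery limit with exponential convergence. The $a_n$ can be taken to be integers, namely the coefficients of a modular form of weight $m-1$ expanded in a modular function.
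\end{Corollary}

\begin{proof}
Suppose first that $\varphi$ is even or odd. Let $\psi$ be the trivial character if $\varphi$ has parity $(-1)^{m+1}$, and the odd character modulo $4$ otherwise. The function $\varphi$ is a linear combination of functions $n\mapsto\chi(n/d)$, extended by zero, where the $\chi$ are Dirichlet characters of the same parity as $\varphi$. Hence, for a suitable constant $c_0$,
$$
 f=c_0+\frac1{L(0,\psi)}\sum_{a,b\ge1}\varphi(a)\psi(b)b^mq^{ab}
$$
is an Eisenstein series of weight $m+1$ on some $\Gamma_1(N_0)$. Here $L(0,\psi)=\pm1/2$, and $L(m,f)=\sum\varphi(n)n^{-m}$. In general, add the forms attached to the even and odd parts of $\varphi$, and apply Theorem \ref{theorem: all forms}.
\end{proof}

Theorem \ref{theorem: all limits} gives the remaining values, including those outside the critical strip.

\begin{Corollary}
Every real quotient of two periods, in the sense of Kontsevich and Zagier, is an Ap\'ery limit with arbitrarily fast exponential convergence. This applies to $L(m,f)$ for every integer $m\ge1$ and every cusp form $f$ of weight at least $2$ on $\Gamma_1(N)$ with real algebraic coefficients. In particular, it applies to $L(2,E)$ for every elliptic curve $E$ over $\Q$.
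\end{Corollary}

\begin{proof}
By a result of Ayoub \cite{Ayoub}, every period is a power of $2\pi i$ times an integral $\int_{[0,1]^d}\phi(x)\,dx$. Here $\phi=\sum\phi_{\mathbf n}x^{\mathbf n}$ is algebraic over $\Q(x_1,\dots,x_d)$ and holomorphic near the closed unit polydisc. The series
$$
 \int_{[0,1]^d}\phi(zx)\,dx=\sum_{\mathbf n}\frac{\phi_{\mathbf n}\,z^{n_1+\dots+n_d}}{(n_1+1)\cdots(n_d+1)}
$$
satisfies a linear differential equation \cite{Lipshitz}. The conjugates of $\phi$ are algebraic and hence convergent, and Eisenstein's theorem bounds the denominators. So the series is a $G$-function, and it converges at $z=1$. Thus all periods lie in $\Frac(\G)$.

The numbers $L(m,f)$ belong to the ring of periods with $\pi$ inverted. For critical $m$ this is classical. For the other $m$ it is a theorem of Beilinson and Deninger--Scholl; see \cite[Section 3.4]{KZ}. Now apply Theorem \ref{theorem: all limits}.
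\end{proof}

\end{document}
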